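\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand\phi{\varphi}
\renewcommand\epsilon{\varepsilon}
\newcommand\Nat{\mathbb N}
\newcommand\Pc[1]{\mathsf P_{#1}}
\newcommand\Ct[1]{\mathsf C_{#1}}
\newcommand\Kf[1]{\mathsf K_{#1}}
\newcommand\Web[1]{|#1|}
\newcommand\Mass[1]{\|#1\|}
\newcommand\Sem[1]{\llbracket #1\rrbracket}
\newcommand\Mfin[1]{\mathcal M_{\mathsf{fin}}(#1)}
\newcommand\cn{\mathsf c}
\newcommand\Num[1]{\underline{#1}}
\newcommand\To{\Rightarrow}
\newcommand\Rz{\Vdash}
\newcommand\Fix{\mathsf{fix}}
\newcommand\If{\mathsf{if}}
\newcommand\Let{\mathsf{let}}
\newcommand\Coin{\mathsf{coin}}
\newcommand\Count{\mathsf{count}}
\newcommand\Test{\mathsf{test}}
\newcommand\Run{\mathsf{Run}}
\newcommand\Ev{\mathsf{Ev}}
\newcommand\Mean{\operatorname{mean}}
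\newcommand\Dist{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The total functionals of probabilistic PCF\\
  and of probabilistic coherence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine, at all finite types, the functionals computed by almost
  surely terminating programs of probabilistic PCF, and those present in
  its model of probabilistic coherence spaces. A number
  $p\in[\frac13,\frac23]$ is represented by a coin of bias $p$, and
  simulation is exact. The model realizes precisely the continuous
  functionals over this interval. The language realizes precisely those
  generated by two well-founded schemes in the style of Kleene. These
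  classes differ at every type of order at least two. In particular, no
  almost surely terminating program estimates the integral or the maximum
  of a function better than a constant does, so the probabilistic analogue
  of Normann's definability theorem is false. One primitive, which counts
  the evaluations of an argument, restores it: every element of the model
  then agrees with a program on all total inputs. As an application we
  characterize the functionals on which Ehrhard's lower and upper
  approximations can be made to meet.
\end{abstract}

\section*{Introduction}

Deterministic computability theory has three classical accounts of the
total functionals of finite type.
\begin{itemize}
\item In \emph{Kleene's schemes} S1--S9~\cite{Kle59}, a computation is a
  well-founded tree, and a functional variable is applied only to
  arguments whose totality has already been established.
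\item The \emph{continuous functionals} of Kleene and Kreisel carry a
  strictly wider notion of computability. Tait showed that the fan
  functional is computable in this sense but not in the former one,
  see~\cite{LN15}.
\item The \emph{hereditarily total PCF programs} define all the computable
  continuous functionals. This is Normann's solution of the Cook--Berger
  problem~\cite{Nor00}: on total arguments, the gap between PCF and its
  Scott model disappears.
\end{itemize}
We settle the corresponding question for probabilistic PCF, where totality
means almost sure termination. Its standard model is given by
probabilistic coherence spaces (PCSs)~\cite{DE11}, in which programs are
power series with non-negative coefficients. This model is equationally
fully abstract~\cite{EPT18}, but many of its elements are not definable.

The question comes up as soon as one wants certified bounds on
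probabilities. Ehrhard~\cite{Ehr20} approximates the behaviour of a
first-order program by unfolding its fixpoints $k$ times. Counting the
interrupted runs as failures gives a lower bound, and counting them as
successes gives an upper bound. The distance between the two is the
probability of being interrupted, so the bounds meet exactly when the
program terminates almost surely. To know what this method can reach, at
any type, is therefore to know what almost surely terminating programs
can compute.

At first order this is the theory of \emph{Bernoulli factories}. Let
$I=[\frac13,\frac23]$. By a theorem of Keane and O'Brien~\cite{KO94}, for
every continuous $f:I\to I$ there is a procedure which tosses a coin of
unknown bias $p\in I$ and returns a coin of bias exactly $f(p)$. Let us go
one type higher. Can a program which receives such a procedure as a black
box return a coin whose bias is $\max f$, or the mean value of $f$ on $I$?
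When reals are streams of digits, both functionals can be programmed
sequentially~\cite{Sim98}. For the mean one might also try a Monte Carlo
method, drawing $p$ at random and calling the black box on a coin of bias
$p$. But the black box may toss this coin any number of times, and a
program without state cannot keep infinitely many random digits of $p$
consistent from one toss to the next. We shall see that no other strategy
succeeds.

Say that an element of the model \emph{realizes} a functional over $I$ if
it computes it exactly, numbers being represented by coins and functions,
hereditarily, by their realizers. Our main results are as follows.
\begin{itemize}
\item At every type, the functionals realized by programs of probabilistic
  PCF are exactly those generated by two schemes: applying a variable to
  functionals already generated, and combining countably many of them by a
  continuous function (Theorem~\ref{th:kleene}). We call them \emph{Kleene
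  functionals}.
\item At every type, the functionals realized in PCSs are exactly the
  continuous functionals over $I$ (Theorem~\ref{th:continuous}). They all
  become programmable once we add a primitive $\Count$ of order two, which
  reports how many times a function has evaluated its argument. In fact
  every element of the model then agrees with a program on all total
  inputs, with no restriction on their distributions
  (Theorem~\ref{th:total}).
\item The two classes coincide exactly at the types of order at most one.
  For the mean and for the maximum, no total program without $\Count$ has
  a smaller worst case error than the constant $\frac12$
  (Theorem~\ref{th:separation}).
\end{itemize}
The first two statements hold with oracles, and they have effective
versions without oracles. The impossibility results hold even in the
presence of oracles.

So randomness reopens the gap between Kleene computability and continuity
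that Normann's theorem had closed, and this gap is exactly the one between
the language and its model. The reason is that a total random function may
call its argument a number of times which is almost surely finite but has
an arbitrarily heavy tail. Such a function turns any infinite nesting of
calls, however improbable, into a branching process which survives. The
nesting of calls in a total program must therefore be well-founded
(Theorem~\ref{th:wf}).

\section*{Notations}

We write $\Mfin A$ for the set of finite multisets over $A$, and
$z^m=\prod_a z_a^{m(a)}$ for $m\in\Mfin A$ and $z\in\mathbb R_{\geq0}^A$.
The multiset made of $j$ copies of $a$ is $j[a]$. The vectors $e_a$ form
the canonical basis. The \emph{mass} of $u\in\mathbb R_{\geq0}^\Nat$ is
$\Mass u=\sum_nu_n$. The coin of bias $p$ is $\cn(p)=p\,e_0+(1-p)\,e_1$,
and $\cn(I)=\{\cn(p)\mid p\in I\}$, where $I=[\frac13,\frac23]$ throughout.
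Finite combinatorial objects are identified with their codes in $\Nat$.

\section{Probabilistic PCF and its model}

\subsection{Probabilistic coherence spaces at simple types}

Every type has the form $\sigma=\sigma_1\To\cdots\To\sigma_k\To\iota$ with
$k\geq0$, abbreviated $\vec\sigma\To\iota$. The $\sigma_j$ are its
\emph{argument types}. Its order is $0$ if $k=0$, and one more than the
largest order of an argument type otherwise. Its web is
$\Web\sigma=\Mfin{\Web{\sigma_1}}\times\dots\times
\Mfin{\Web{\sigma_k}}\times\Nat$. We let $\Pc\sigma$ be the set of all
$x\in\mathbb R_{\geq0}^{\Web\sigma}$ such that, whenever
$z_j\in\Pc{\sigma_j}$ for all $j$, the vector
\[
  x(\vec z)=\Big(\sum_{\vec m}x_{\vec m,n}\,z_1^{m_1}\cdots z_k^{m_k}
  \Big)_{n\in\Nat}
\]
has mass at most $1$. We use the following facts
from~\cite{DE11,EPT18}. These sets interpret the simple types in a
cartesian closed category. An element is determined by the function it
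induces. Application is monotone and Scott continuous for the
coefficientwise order $\leq$, and the least fixpoint operators
$v\mapsto\sup_tv^t(0)$ belong to the model.

An element is \emph{computable} if its coefficients can be uniformly
approximated from below by an algorithm.

\subsection{Programs}

The terms of probabilistic PCF are
\[
  M,N,P::=x\mid\Num n\mid\alpha(M)\mid\If(M,N,P)\mid\Let(x,M,N)\mid
  MN\mid\lambda x.M\mid\Fix(M)\mid\Coin(r)\,,
\]
where $r\in[0,1]$ is rational and $\alpha:\Nat\to\Nat$. A function $\alpha$
other than successor and predecessor is called an \emph{oracle}. As
in~\cite{Ehr20}, the constructs $\If$ and $\Let$ are used at type $\iota$
only. In an environment $\rho$, with $u=\Sem M_\rho$, one has
$\Sem{\Num n}_\rho=e_n$, $\Sem{\Coin(r)}_\rho=\cn(r)$ and
\begin{gather*}
  \Sem{\alpha(M)}_\rho=\sum_nu_ne_{\alpha(n)}\,,\qquad
  \Sem{\Let(x,M,N)}_\rho=\sum_nu_n\Sem{N[\Num n/x]}_\rho\,,\\
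  \Sem{\If(M,N,P)}_\rho=u_0\Sem N_\rho+\sum_{n>0}u_n\Sem P_\rho\,.
\end{gather*}
The terms of this grammar are called \emph{pure}. We also consider the
constant $\Count:(\iota\To\iota)\To\iota$, interpreted by
\[
  \Count(f)=\sum_{j,n}f_{j[0],n}\,e_{\langle j,n\rangle}\,.
\]
This is an element of the model because $\Mass{\Count(f)}=\Mass{f(e_0)}$.
It describes running $f$ on an argument which increments a local counter
and returns $0$, and then returning the counter together with the result.
Indeed the argument $s\,e_0$ survives each evaluation with probability
$s$, and $f(s\,e_0)_n=\sum_jf_{j[0],n}s^j$. Only the denotation of $\Count$
is used in the proofs.

A \emph{program} is a closed term which may contain $\Count$. Programs,
pure or not, may contain oracles unless we say otherwise. Recursive
functions on numerals are definable without oracles. Denotations are built
from countable sums, products and increasing limits, so the denotation of
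a program is computable relative to its oracles, uniformly.

\subsection{Total elements and realizers}

An element $x\in\Pc{\vec\sigma\To\iota}$ is \emph{total} if
$\Mass{x(\vec z)}=1$ whenever all the $z_j$ are total. At type $\iota$ this
says that $x$ is a probability distribution.

We let $\Ct\sigma$ be the space of \emph{continuous functionals over $I$}
of type $\sigma$, with its standard representation~\cite{Wei00,Sch02}.
Thus $\Ct\iota=I$, and $\Ct{\vec\sigma\To\iota}$ consists of the functions
from $\Ct{\vec\sigma}=\prod_j\Ct{\sigma_j}$ to $I$ which are computable
relative to some oracle. A \emph{name} of such a function is an algorithm
together with its oracle. These are exactly the sequentially continuous
functionals~\cite{Sch02}. In particular $\Ct{\iota\To\iota}$ is the set of
all continuous maps $I\to I$.

Given $x\in\Pc{\vec\sigma\To\iota}$ and an arbitrary function
$\phi:\Ct{\vec\sigma}\to I$, we say that $x$ \emph{realizes} $\phi$, and
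write $x\Rz\phi$, if
\[
  x(\vec z)=\cn(\phi(\vec\zeta))\qquad\text{whenever }
  \zeta_j\in\Ct{\sigma_j}\text{ and }z_j\Rz\zeta_j\text{ for all }j\,.
\]
At type $\iota$, the only realizer of $p\in I$ is $\cn(p)$. We apply all
these notions to programs through their denotations.

A web element $(\vec m,n)$ is \emph{Boolean} if $n\in\{0,1\}$ and all the
members of the $m_j$ are Boolean. Let $x^\circ$ be $x$ with its
coefficients at non-Boolean elements set to $0$.

\begin{lemma}\label{lem:boolean}
  If $x\Rz\phi$ then $x^\circ\Rz\phi$, and
  $x(\vec z)=x^\circ(\vec z^{\,\circ})$ for all realizers $\vec z$ of
  elements of $\Ct{\vec\sigma}$.
\end{lemma}
\begin{proof}
  We always have $x^\circ(\vec z)=(x(\vec z^{\,\circ}))^\circ$. If
  $\vec z\Rz\vec\zeta$ then $\vec z^{\,\circ}\Rz\vec\zeta$ by induction on
  types. Hence $x(\vec z^{\,\circ})=\cn(\phi(\vec\zeta))$, which is its own
  Boolean part. Both claims follow.
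\end{proof}

\section{Sampling power series}

This section contains the first-order tools. Let $J\subseteq\Nat$ be a
decidable set, and let $y\in[0,1]^J$ be the biases of a family of coins. A
\emph{monomial} is a finite product of factors $y_i$ and $1-y_i$. A
\emph{positive series} is a countable sum $\sum_jc_jY_j$ of monomials with
non-negative rational coefficients.

A \emph{sampler} $A$ maps each finite string of bits, the history, to one
of the instructions ``output $n$'', ``toss a fair coin'' and ``toss coin
$i$''. Tossing coin $i$ appends $0$ to the history with probability $y_i$,
and $1$ otherwise. We write $A(y)\in\Pc\iota$ for the subdistribution of
the output. Any randomized algorithm with access to the coins gives a
computable sampler, by padding its internal steps with ignored tosses.

A pure tail recursive program $\Run_A:(\iota\To\iota)\To\iota$ executes $A$.
It stores the history as a numeral, and tosses coin $i$ by a conditional on
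$v\,\Num i$, where $v$ is its argument. Its only oracle is $A$, and
\begin{equation}\label{eq:run}
  \Sem{\Run_A}(v)=A(y)\qquad\text{if }v(e_i)=\cn(y_i)
  \text{ for all }i\in J\,.
\end{equation}
We need one known result, the linear Bernoulli factory. It is due to Keane
and O'Brien, and we use it in the explicit form given by Huber.

\begin{theorem}[\cite{KO94,Hub16}]\label{th:linear}
  From rationals $C>1$ and $0<\epsilon<1$ one can compute a sampler $A$
  with one coin such that $A(q)=\cn(Cq)$ whenever
  $0\leq Cq\leq1-\epsilon$.
\end{theorem}

\begin{lemma}\label{lem:series}
  From positive series $(F_n)_{n\in\Nat}$ one can compute a sampler $A$
  such that $A(y)=(F_n(y))_{n\in\Nat}$ whenever $\sum_nF_n(y)\leq1$.
\end{lemma}
\begin{proof}
  Cut each term $cY$ of each $F_n$ into the pieces $2^{-l}cY$ for
  $l\geq1$. Enumerate all the pieces as $d_1,d_2,\dots$ in such a way that
  $d_t$ has index $l\leq t$, and let $F_{n_t}$ be the series that $d_t$
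  comes from. Put $s_t=d_1+\dots+d_t$. If $\sum_nF_n(y)\leq1$ then
  $d_t\leq s_t\leq1-2^{-t}$ at $y$.

  A finite sum $\sum_ic_iY_i$ equals $Cq$, where $C=2+\sum_ic_i$ and $q$
  is the bias of a coin that we can produce: choose $i$ with probability
  $c_i/C$, failing with the remaining probability, and toss the factors of
  $Y_i$. So Theorem~\ref{th:linear} gives coins of biases $d_t$ and $s_t$,
  and hence also a coin of bias $1-s_t$.

  At stage $t=1,2,\dots$ the sampler runs a race between the coin $d_t$
  and the coin $1-s_t$. It repeatedly picks one of the two at random and
  tosses it, until a toss succeeds. If $d_t$ wins it outputs $n_t$, and
  otherwise it goes to stage $t+1$. The race ends almost surely since
  $1-s_t>0$, and $d_t$ wins it with probability
  $d_t/(d_t+1-s_t)=d_t/(1-s_{t-1})$. By induction, stage $t$ is reached
  with probability $1-s_{t-1}$. So the output is produced at stage $t$
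  with probability exactly $d_t$.
\end{proof}

\begin{lemma}\label{lem:continuous}
  Let $K$ be any subset of $[0,1]^J$. Every continuous
  $\psi:K\to[\frac13,1]$ is the restriction of a positive series. For
  every continuous $h:K\to I$ there is a sampler $A$ such that
  $A(y)=\cn(h(y))$ on $K$. The series and the sampler can be computed from
  any algorithm, with its oracle, which computes the function on $K$.
\end{lemma}
\begin{proof}
  A box is a product of relatively open rational intervals, all but
  finitely many of which are $[0,1]$. There is a sequence of pairs
  $(B_i,r_i)$, made of a box and a rational $r_i\geq0$, such that
  $\psi(y)=\sup\{r_i\mid y\in B_i\}$ for $y\in K$. Given an algorithm for
  $\psi$, such a sequence is obtained by recording the lower bounds that
  it produces from finite information on its input. Put
  \[
    \psi_t(y)=\max\Big(\tfrac13,\ \max_{i<t}\,
    r_i\min\big(1,\,t\Dist(y,[0,1]^J\setminus B_i)\big)\Big)\,,
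  \]
  where the distance is taken in the coordinates constrained by $B_i$.
  These functions are continuous on the whole cube, each depends on
  finitely many coordinates, and on $K$ they increase to $\psi$. Choose
  rational polynomials $p_t$ such that
  $\psi_t-2^{-t}/3<p_t<\psi_t-2^{-t-1}/3$ on the cube.

  Then $p_0$ and all the $p_{t+1}-p_t$ are strictly positive on the cube,
  and their sum is $\psi$ on $K$. The coefficients of a polynomial in the
  Bernstein basis of degree $d$ converge uniformly to its values on the
  grid of mesh $1/d$. So each of these polynomials is a finite positive
  series, which can be found by search. This proves the first claim. For
  the second, apply it to $h$ and to $1-h$ and use Lemma~\ref{lem:series}.
\end{proof}

\section{The total functionals of the model}

\subsection{Reading coefficients with a counter}

The testing terms of~\cite{EPT18} isolate one coefficient of their argument
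as a Taylor coefficient with respect to an auxiliary parameter. With
$\Count$ we can turn it into the bias of a coin.

\begin{lemma}\label{lem:test}
  For each type $\sigma$ there are an oracle-free program
  $\Test_\sigma:\iota\To\sigma\To\iota$ and a computable family of positive
  rationals $(\gamma_a)_{a\in\Web\sigma}$ with the following properties,
  where $\Test_a(x)$ stands for $\Sem{\Test_\sigma}(e_a,x)$.
  \begin{enumerate}
  \item For all $x\in\Pc\sigma$, the vector $\Test_a(x)$ is supported by
    $\{0,1\}$ and $\Test_a(x)_0=\gamma_ax_a$.
  \item One has $\Test_a(x)=\cn(\gamma_ax_a)$ if $x$ is total, and also if
    $x$ is a realizer and $a$ is Boolean.
  \end{enumerate}
  The program $\Test_\iota$ is pure.
\end{lemma}
\begin{proof}
  We use induction on $\sigma$. At type $\iota$ we evaluate $x$ and compare
  the result with $a$, so $\gamma_a=1$. Now let
  $\sigma=\vec\sigma\To\iota$ and $a=(\vec m,n)$. We describe the algorithm
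  followed on input $a$. It only involves loops over finite data computed
  from $a$, so it is a single program.

  List the members of $m_1,\dots,m_k$, with multiplicities, as
  $b_0,\dots,b_{r-1}$, where $b_j$ comes from $m_{i_j}$. Put
  \[
    L=(r+1)^r\,,\qquad w_j=L+(r+1)^j\,,\qquad W=\sum_{j<r}w_j\,.
  \]
  The only solution of $\sum_j\nu_jw_j=W$ in natural numbers is
  $\nu_0=\dots=\nu_{r-1}=1$. Indeed $W<(r+1)L$, so $\sum_j\nu_j\leq r$, and
  it suffices to compare the digits of both sides in base $r+1$.

  Let $t:\iota$ be a variable. To \emph{tick} is to evaluate $t$ and
  discard the result. For $b_j=(p_1,\dots,p_l,n')$, the $j$th \emph{probe}
  is the following term of type $\sigma_{i_j}$, with arguments
  $y_1,\dots,y_l$. It runs $\Test_c(y_h)$ for each $h$ and each member $c$
  of $p_h$, with multiplicities, and then tosses a fair coin. If all these
  tests and the coin gave $0$, it ticks $w_j$ times. Otherwise it ticks
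  $W+1$ times. Finally it returns $n'$ if the coin gave $0$, and $n''$ if
  not, where $n''=1$ if $n'=0$ and $n''=0$ otherwise. By the inductive
  hypothesis, its denotation at $t=s\,e_0$ is
  \[
    \beta_js^{w_j}e_{b_j}+s^{W+1}d_j\,,
  \]
  where $\beta_j$ is half the product of the $\gamma_c$ involved, and $d_j$
  is a non-negative vector independent of $s$. The \emph{dummy probe} of
  type $\sigma_i$ ticks $W+1$ times and returns a fair coin.

  Let $Z_i:\sigma_i$ be the term which, at each call, chooses uniformly
  among the dummy probe and the $r_i$ probes $j$ with $i_j=i$. Let $Z_i(s)$
  be its denotation at $t=s\,e_0$. The test evaluates
  $\Count(\lambda t.\,x\,Z_1\cdots Z_k)$. It returns $0$ if the result is
  $\langle W,n\rangle$, and $1$ otherwise.

  Then $\Test_a(x)_0$ is the coefficient of $s^W$ in $x(\vec Z(s))_n$. When
  this series is expanded, no term containing a factor $s^{W+1}$
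  contributes. By the choice of the $w_j$, a contributing term uses each
  summand $\beta_js^{w_j}e_{b_j}$ exactly once, so it comes from the
  coefficient $x_a$. This proves (1), with
  \[
    \gamma_a=\prod_{j<r}\frac{\beta_j}{r_{i_j}+1}\ \prod_{i,b}m_i(b)!\,.
  \]
  The mass of $\Test_a(x)$ is $\Mass{x(\vec Z(1))}$. By the inductive
  hypothesis the $Z_i(1)$ are total, and if $a$ is Boolean they realize the
  constant $\frac12$. This proves (2).
\end{proof}

Given $\vec\sigma$ and a sampler $A$ whose coins are indexed by pairs
$(j,a)$ with $a\in\Web{\sigma_j}$, we define the program
\[
  M_A=\lambda\vec z.\ \Run_A\big(\lambda(j,a).\
  \Test_{\sigma_j}\,a\,z_j\big)\,,
\]
which is pure if all the $\sigma_j$ are $\iota$. Let $y(\vec z)$ be the
family $(\gamma_az_{j,a})_{j,a}$. By~\eqref{eq:run} and
Lemma~\ref{lem:test},
\begin{equation}\label{eq:MA}
  \Sem{M_A}(\vec z)=A(y(\vec z))
\end{equation}
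holds if the $z_j$ are total. It also holds if the $z_j$ are realizers and
$A$ uses only Boolean indices.

\begin{theorem}\label{th:total}
  For every $x\in\Pc\sigma$ there is a program $M$ such that
  $\Sem M(\vec z)=x(\vec z)$ for all total $\vec z$. It can be taken
  without oracles if $x$ is computable, and pure if $\sigma$ has order at
  most one.
\end{theorem}
\begin{proof}
  Substitute $y_{j,a}/\gamma_a$ for $z_{j,a}$ in $x(\vec z)_n$, and write
  each coefficient as a countable sum of non-negative rationals. This gives
  positive series $F_n$, computable if $x$ is, such that
  $F_n(y(\vec z))=x(\vec z)_n$. Their sum at $y(\vec z)$ is at most $1$.
  Take $M=M_A$, where $A$ is given by Lemma~\ref{lem:series}.
\end{proof}

\subsection{Continuous functionals}

\begin{theorem}\label{th:continuous}
  Let $\sigma=\vec\sigma\To\iota$ and let $\phi:\Ct{\vec\sigma}\to I$ be
  any function. The following are equivalent:
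  \begin{enumerate}
  \item $\phi$ has a realizer in $\Pc\sigma$;
  \item $\phi\in\Ct\sigma$;
  \item $\phi$ is realized by a program.
  \end{enumerate}
  Likewise, $\phi$ has a computable realizer iff it is computable, iff it
  is realized by a program without oracles. If $\sigma$ has order at most
  one, the programs can be taken pure.
\end{theorem}
\begin{proof}
  A \emph{lower name} of $x\in\Pc\sigma$ is an enumeration of the pairs
  $(a,r)$ such that $a$ is Boolean, $r$ is rational and $r<x_a$. We prove
  the following two statements by induction on $\sigma$. They imply the
  theorem.
  \begin{itemize}
  \item[(A)] If $x\Rz\phi$ then $\phi\in\Ct\sigma$, and a name of $\phi$
    can be computed uniformly from a lower name of $x$.
  \item[(B)] From a name of $\phi\in\Ct\sigma$ one can uniformly compute a
    sampler $A$ such that $M_A\Rz\phi$, and hence a lower name of a
    realizer of $\phi$.
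  \end{itemize}

  For (A), suppose that we are given names of
  $\vec\zeta\in\Ct{\vec\sigma}$. By (B) at the argument types we compute
  lower names of realizers $\vec z\Rz\vec\zeta$. By
  Lemma~\ref{lem:boolean} we have
  $\cn(\phi(\vec\zeta))=x^\circ(\vec z^{\,\circ})$. So we can approximate
  both $\phi(\vec\zeta)$ and $1-\phi(\vec\zeta)$ from below, which computes
  $\phi(\vec\zeta)$.

  For (B), keep only the Boolean indices $(j,a)$, and let $K$ be the set of
  all $y(\vec z)$ where $\vec z$ ranges over realizers. From approximations
  of $y(\vec z)$ we compute lower names of the $z_j$. By (A) at the
  argument types we then compute names of the functionals $\vec\zeta$ that
  they realize. Hence $h(y(\vec z))=\phi(\vec\zeta)$ defines a function
  $h:K\to I$, computable from the name of $\phi$ and in particular
  continuous. Lemma~\ref{lem:continuous} provides $A$, and $M_A\Rz\phi$
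  by~\eqref{eq:MA}.
\end{proof}

In particular every continuous functional has a realizer, and every
realizer realizes a unique function, which is a continuous functional.

\section{The total functionals of probabilistic PCF}

\subsection{Threads}

We study the execution of pure terms of type $\iota$ whose free variables
have arbitrary types. The evaluation contexts are
\[
  E::=[\,]\mid\alpha(E)\mid\If(E,P,Q)\mid\Let(x,E,P)\,.
\]
A term of type $\iota$ which is not a numeral has exactly one of two forms,
with a unique decomposition. It may be a \emph{query} $E[x\,N_1\cdots N_l]$.
Otherwise it is $E[R]$ for a redex $R$, and it reduces by one of the rules
\begin{gather*}
  (\lambda x.M)\,N\,\vec N\to M[N/x]\,\vec N\,,\qquad
  \Fix(M)\,\vec N\to M\,\Fix(M)\,\vec N\,,\qquad
  \alpha(\Num n)\to\Num{\alpha(n)}\,,\\
  \If(\Num0,P,Q)\to P\,,\qquad\If(\Num{n+1},P,Q)\to Q\,,\qquad
  \Let(x,\Num n,P)\to P[\Num n/x]\,,
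\end{gather*}
with probability $1$, or by $\Coin(r)\to\Num0$ and $\Coin(r)\to\Num1$ with
probabilities $r$ and $1-r$. We write $P\to_pP'$ for a step of probability
$p>0$. From the definition of the semantics we get
\begin{equation}\label{eq:sound}
  \Sem P_\rho=\sum_{P\to_pP'}p\,\Sem{P'}_\rho\quad(P\text{ reducible})\,,
  \qquad
  \Sem{E[Q]}_\rho=\sum_n(\Sem Q_\rho)_n\,\Sem{E[\Num n]}_\rho\,.
\end{equation}

We make the terms of type $\iota$, taken with their typing contexts, into a
graph with three kinds of edges.
\begin{itemize}
\item A \emph{reduction edge} is a step $P\to_pP'$. Its weight is $p$.
\item An \emph{answer edge} goes from $E[x\vec N]$ to $E[\Num n]$. Its
  weight in an environment $\rho$ is $(\Sem{x\vec N}_\rho)_n$.
\item An \emph{entry edge} goes from $E[x\vec N]$ to $N_j\,\vec y$. Here
  $\vec y$ are canonically chosen fresh variables, one for each argument
  type of $N_j$, and they are added to the context.
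\end{itemize}
A \emph{thread} is a finite path without entry edges. Its weight is the
product of the weights of its edges.

The next lemma is the usual adequacy argument, stated for an arbitrary
bound $b$. Let $\rho$ assign an element of the model to every variable. Let
$b$ map the pure terms of type $\iota$ to $[0,1]$, and assume that
\begin{equation}\label{eq:super}
  b(\Num n)=1\,,\qquad
  b(P)\geq\sum_{P\to_pP'}p\,b(P')\quad(P\text{ reducible})\,.
\end{equation}
For $v\in\Pc\sigma$ and a pure term $N:\sigma$ we define $v\lhd N$ by
induction on $\sigma$. It means that $v\leq\Sem N_\rho$ and that
\begin{equation}\label{eq:rel}
  \sum_nv(\vec w)_n\,b(E[\Num n])\leq b(E[N\vec Q])
  \qquad\text{for all }E\text{ and all }\vec w\lhd\vec Q\,.
\end{equation}

\begin{lemma}\label{lem:bound}
  If $\rho(x)\lhd x$ for every variable $x$, then
  $\Mass{\Sem P_\rho}\leq b(P)$ for every pure $P:\iota$.
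\end{lemma}
\begin{proof}
  We show by induction on a term $N$, with free variables $\vec x$, that
  $\vec w\lhd\vec Q$ implies
  $\Sem N_{\vec x\mapsto\vec w}\lhd N[\vec Q/\vec x]$. The lemma is the case
  $\vec w=\rho(\vec x)$, $\vec Q=\vec x$ and $E=[\,]$. The condition on
  $\leq$ always holds by monotonicity, so we only check~\eqref{eq:rel}.

  For variables, numerals and applications it holds by definition. For
  coins and abstractions it follows from~\eqref{eq:super} and the inductive
  hypothesis. For fixpoints, let $v\lhd N$. We have $0\lhd\Fix(N)$. If
  $v^t(0)\lhd\Fix(N)$ then $v^{t+1}(0)\lhd N\,\Fix(N)$, and hence
  $v^{t+1}(0)\lhd\Fix(N)$ by~\eqref{eq:super}. Inequality~\eqref{eq:rel}
  passes to the supremum by continuity. For $\Let$, assume that $u\lhd P$
  and that $v^{(n)}\lhd Q[\Num n/x]$ for all $n$. Then
  \[
    \sum_{n,m}u_nv^{(n)}_m\,b(E[\Num m])
    \leq\sum_nu_n\,b(E[Q[\Num n/x]])
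    \leq\sum_nu_n\,b(E[\Let(x,\Num n,Q)])
    \leq b(E[\Let(x,P,Q)])\,,
  \]
  where the last step uses the context $E[\Let(x,[\,],Q)]$. The same
  computation applies to $\If$ and to $\alpha$.
\end{proof}

\begin{lemma}\label{lem:threads}
  For every $\rho$, the number $(\Sem P_\rho)_n$ is the total weight of the
  threads from $P$ to $\Num n$.
\end{lemma}
\begin{proof}
  Iterating~\eqref{eq:sound} shows that it is at least this total weight.
  Let $b(P)\leq1$ be the total weight of the threads from $P$ to numerals,
  which satisfies~\eqref{eq:super}. If $\vec w\lhd\vec Q$ then
  $\rho(x)(\vec w)\leq\Sem{x\vec Q}_\rho$, so $\rho(x)\lhd x$. By
  Lemma~\ref{lem:bound} we have $\Mass{\Sem P_\rho}\leq b(P)$, and this
  forces equality for each $n$.
\end{proof}

\subsection{Totality forces well-founded nesting}

Fix a probability distribution $\nu$ on $\Nat$. Given a sequence
$\kappa=(\kappa_i)_{i\geq0}$ of natural numbers, put
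$\Theta(s)=\sum_{i\geq0}2^{-i-1}s^{\kappa_i}$ and define
$g_\tau\in\Pc\tau$, by induction on $\tau$, by
\[
  g_\tau(z_1,\dots,z_l)=
  \Theta\Big(\prod_{j=1}^l\Mass{z_j(\vec g)}\Big)\,\nu\,.
\]
Here and below, $\vec g$ denotes the list of these elements at the
appropriate types. The element $g_\tau$ is denoted by a pure program, which
draws $i$, runs each of its arguments $\kappa_i$ times on $\vec g$, and
then returns a sample of $\nu$. By induction on $\tau$ it is total, and if
$\nu=\cn(\frac12)$ it realizes the constant $\frac12$.

\begin{theorem}\label{th:wf}
  Let $M$ be a pure program such that $\Mass{\Sem M(\vec g)}=1$ for every
  choice of $\kappa$. Then no infinite path from $M\vec x$ whose answers
  lie in the support of $\nu$ has infinitely many entry edges. In
  particular, if $M$ is total then no path from $M\vec x$ has infinitely
  many entry edges.
\end{theorem}
\begin{proof}
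  Suppose that there is such a path. Its entry edges cut it into threads,
  numbered by $i\geq0$, where the $i$th thread starts at a term $P_i$ and
  $P_0=M\vec x$. Give an answer $n$ the weight $\nu_n$. To each position on
  the $i$th thread we attach the number $d=2^{-i-2}q$, where $q>0$ is the
  weight of the remainder of that thread. Let $d_i$ be the number attached
  to its first position, and choose $\kappa_i$ such that
  $(1-d_{i+1})^{\kappa_i}\leq\frac12$. Then
  \begin{equation}\label{eq:theta}
    s\leq1-d_{i+1}\quad\text{implies}\quad\Theta(s)\leq1-2^{-i-2}\,.
  \end{equation}

  Let $\delta(P)$ be the supremum of the numbers attached to the positions
  where $P$ occurs, with $\delta(P)=0$ if there are none, and put
  $b=1-\delta$. Numerals do not occur on the path. At a position followed
  by an edge $P\to_pP'$ we have $d\leq p\,\delta(P')$. Hence $b$
  satisfies~\eqref{eq:super}.

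  Let $\rho$ send each variable $x:\tau$ to $g_\tau$. We prove
  $g_\tau\lhd x$ by induction on $\tau$. Take $\vec w\lhd\vec Q$ and a
  context $E$. We must show that
  \[
    \Theta\Big(\prod_j\Mass{w_j(\vec g)}\Big)\sum_n\nu_n\,b(E[\Num n])
    \leq b(E[x\vec Q])\,.
  \]
  Both factors on the left are at most $1$. So it suffices to bound one of
  them by $1-d$, for each position where $E[x\vec Q]$ occurs. If the
  position is followed by the answer $n$, then
  $d\leq\nu_n\delta(E[\Num n])$ and the second factor is at most $1-d$.
  Otherwise the position ends the $i$th thread, so that $d=2^{-i-2}$ and
  $P_{i+1}=Q_j\vec y$ for some $j$. By the inductive hypothesis
  $\vec g\lhd\vec y$, and therefore
  $\Mass{w_j(\vec g)}\leq b(Q_j\vec y)\leq1-d_{i+1}$. The first factor is
  then at most $1-d$ by~\eqref{eq:theta}.

  Lemma~\ref{lem:bound} now gives
  $\Mass{\Sem M(\vec g)}\leq b(P_0)\leq1-d_0<1$, a contradiction. For the
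  last claim, take $\nu$ of full support.
\end{proof}

\begin{example}
  The program $\lambda f.\,\Fix(\lambda x.\,\If(\Coin(r),\Num0,f\,x))$ stops
  recursing with probability $r$ at each call. Its graph has a cycle
  through an entry edge as soon as $r<1$, so it is not total. Ehrhard
  suggests guardedness as a way of making his bounds meet~\cite{Ehr20}.
  Theorem~\ref{th:wf} shows that, when recursion goes through an argument
  of an unknown total function, no probabilistic guard can replace
  well-foundedness.
\end{example}

\subsection{Kleene functionals}

For each list of types $\Gamma$ we define a set $\Kf\Gamma$ of functions
$\Ct\Gamma\to I$. These sets form the least family closed under the
following two schemes.
\begin{itemize}
\item[(K1)] Suppose that the $i$th type of $\Gamma$ is
  $\tau_1\To\cdots\To\tau_l\To\iota$, where $l\geq0$ and
  $\tau_j=\Delta_j\To\iota$. If $G_j\in\Kf{\Gamma,\Delta_j}$ for all $j$,
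  then $\xi\mapsto\xi_i\big(G_1(\xi,-),\dots,G_l(\xi,-)\big)$ belongs to
  $\Kf\Gamma$.
\item[(K2)] Suppose that $G_n\in\Kf\Gamma$ for all $n$ in a countable,
  possibly empty, set $J$. If $h$ is a continuous map from the range of
  $(G_n)_{n\in J}$, a subspace of $I^J$, to $I$, then
  $\xi\mapsto h\big((G_n(\xi))_{n\in J}\big)$ belongs to $\Kf\Gamma$.
\end{itemize}
By induction all these functions are continuous functionals, so that (K1)
makes sense. The elements of $\Kf{\vec\sigma}$ are the \emph{Kleene
functionals} of type $\vec\sigma\To\iota$. A derivation is a countable
well-founded tree. It is \emph{computable} if, from the number of a node,
one can compute its scheme, its premises and, in the case of (K2), a
decision procedure for $J$ and an algorithm computing $h$ on its domain.

\begin{theorem}\label{th:kleene}
  A function $\phi:\Ct{\vec\sigma}\to I$ is realized by a pure program iff
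  it is a Kleene functional. It is realized by a pure program without
  oracles iff it has a computable derivation.
\end{theorem}

This results from the next two propositions.

\begin{proposition}
  Every Kleene functional is realized by a pure program, which needs no
  oracle if the functional has a computable derivation.
\end{proposition}
\begin{proof}
  Fix a derivation. Let $S$ be the least set of types which contains the
  $\sigma_j$ and is closed under taking argument types. It is finite, and
  every context of the derivation is a list of types of $S$. We represent
  an environment by terms $\eta_\tau:\iota\To\tau$ for $\tau\in S$, storing
  the $i$th variable, of type $\tau$, at $\eta_\tau\,\Num i$. An entry can
  be updated by a conditional on $i$, placed under abstractions for the
  arguments of $\tau$.

  We define by recursion a pure program $\Ev$, which takes the number of a
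  node and a family $\vec\eta$. At a node (K1) which concerns the $i$th
  variable, of type $\tau$, and has premises $n_1,\dots,n_l$, it runs
  \[
    \eta_\tau\,\Num i\
    \big(\lambda\vec y.\,\Ev\,\Num{n_1}\,\vec\eta[\vec y]\big)\cdots
    \big(\lambda\vec y.\,\Ev\,\Num{n_l}\,\vec\eta[\vec y]\big)\,,
  \]
  where $\vec\eta[\vec y]$ stores $\vec y$ at the new positions of the
  context. There is one such branch for each $\tau\in S$. At a node (K2) it
  runs the sampler given for $h$ by Lemma~\ref{lem:continuous}, and tosses
  coin $n$ by calling $\Ev$ on the $n$th premise and $\vec\eta$. The data of
  the derivation and the samplers fit in a single oracle, which is
  recursive if the derivation is computable.

  Suppose that a node derives $G\in\Kf\Gamma$ and that $\vec\eta$ stores
  realizers of $\xi\in\Ct\Gamma$. Then $\Ev$ returns $\cn(G(\xi))$, by
  induction on the derivation. For (K1), the inductive hypothesis says that
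  the displayed abstractions realize the $G_j(\xi,-)$. For (K2) we
  use~\eqref{eq:run}. It remains to call $\Ev$ at the root.
\end{proof}

For the converse we only need to test the program on other programs. Call
a realizer \emph{programmed} if it is the denotation of a program, which we
require to be pure when its type has order at most one. By
Theorem~\ref{th:continuous}, every continuous functional has a programmed
realizer.

\begin{proposition}\label{prop:converse}
  Let $M$ be a pure program such that $\Sem M(\vec z)\in\cn(I)$ for all
  programmed realizers $\vec z$. Then $M$ realizes a Kleene functional,
  which has a computable derivation if $M$ has no oracle.
\end{proposition}
\begin{proof}
  Call a thread \emph{Boolean} if all its answers are $0$ or $1$. Call $Q$
  a \emph{child} of $P$ if $Q$ is reached from $P$ by a Boolean thread
  followed by one entry edge. The \emph{entries} are $P_0=M\vec x$ and its
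  descendants. By Theorem~\ref{th:wf} with $\nu=\cn(\frac12)$, there is no
  infinite chain of children starting from $P_0$. An entry $P$ is
  \emph{good} if $\Sem P_\rho\in\cn(I)$ for every environment $\rho$ made of
  realizers.

  \medskip\noindent\emph{Step 1.} Let $P$ be an entry, with context
  $\Gamma$, all of whose proper descendants are good. We claim that, for
  $\rho\Rz\xi$, the vector $\Sem P_\rho$ depends only on $\xi$. We also
  claim that, if $P$ is good, this vector is $\cn(G(\xi))$ for some
  $G\in\Kf\Gamma$.

  We argue by well-founded induction. Let $J$ be the set of Boolean threads
  from $P$ which end at a query, and let $t\in J$ end at $E[x\vec N]$. By
  the inductive hypothesis, each child $N_j\vec y$ computes a Kleene
  functional $G_j$, which means that $\Sem{N_j}_\rho\Rz G_j(\xi,-)$. Hence
  $\Sem{x\vec N}_\rho=\cn(H_t(\xi))$, where $H_t\in\Kf\Gamma$ is obtained
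  from the $G_j$ by (K1). In particular every thread from $P$ which is not
  Boolean has weight $0$. By Lemma~\ref{lem:threads},
  \[
    (\Sem P_\rho)_n=F_n\big((H_t(\xi))_{t\in J}\big)
  \]
  for positive series $F_n$ which do not depend on $\rho$. This proves the
  first claim.

  Assume that $P$ is good. Every $\xi$ has a realizer, so on the range of
  $(H_t)_{t\in J}$ the function $F_0$ takes its values in $I$ and
  $F_0+F_1=1$. Both series are lower semicontinuous, hence $F_0$ is
  continuous on this range, and (K2) provides $G$. If $M$ has no oracle,
  the set $J$ and the series are computable from $P$, and $F_0$ is computed
  by approximating both $F_0$ and $F_1$ from below. The derivation is then
  computable.

  \medskip\noindent\emph{Step 2.} There is a pure program
  $T:\iota\To\iota$ such that the number $\theta(v)=\Mass{\Sem T(v)}$ equals
  $1$ iff $v\in\cn(I)$. Indeed, Lemmas~\ref{lem:continuous}
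  and~\ref{lem:series} give a sampler with one coin of bias $p$ which
  terminates with probability $1-\Dist(p,I)$. The program $T$ makes one
  ignored toss and then runs this sampler. It tosses by evaluating $v$, and
  diverges whenever the result exceeds $1$. If $v_0+v_1<1$, the first toss
  already loses mass. Otherwise $v=\cn(p)$ for some $p$, and
  $\theta(v)=1-\Dist(p,I)$.

  \medskip\noindent\emph{Step 3.} We show that all entries are good, which
  by Step~1 finishes the proof. If not, well-foundedness gives a chain of
  children $P_0,\dots,P_r$ such that $P_r$ is not good while all its proper
  descendants are. By Step~1 there is a tuple $\xi$, for the context of
  $P_r$, such that $\Sem{P_r}_\rho\notin\cn(I)$ for \emph{every}
  $\rho\Rz\xi$. Choose programmed realizers $\rho_0\Rz\xi$.

  For $1\leq i\leq r$, the entry $P_i$ has the form $N_{j_i}\vec y_i$, where
  $N_{j_i}$ is an argument in a query with head variable $x_{(i)}$, reached
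  from $P_{i-1}$ by a Boolean thread. We define $\rho$ by
  \[
    \rho(x)(\vec z)=\theta\big(\rho_0(x)(\vec z)\big)\
    \prod_{i\,:\,x_{(i)}=x}\theta\big(z_{j_i}(\rho(\vec y_i))\big)\
    \cdot\ \rho_0(x)(\vec z)\,.
  \]
  This is a definition by induction on the type of $x$, because the types
  of $\vec y_i$ are smaller than that of $x_{(i)}$. By the same induction,
  all the factors $\theta$ equal $1$ when $\vec z$ are realizers, so
  $\rho\Rz\xi$. The realizers $\rho(x)$ are programmed: they run $T$
  finitely many times and then call $\rho_0(x)$. Moreover
  \begin{equation}\label{eq:trap}
    \Mass{\rho(x)(\vec z)}=1\quad\text{implies}\quad
    \rho(x)(\vec z)\in\cn(I)\ \text{ and }\
    z_{j_i}(\rho(\vec y_i))\in\cn(I)\text{ whenever }x_{(i)}=x\,.
  \end{equation}

  Suppose that a term $P$ has mass $1$ in $\rho$. If $P$ is reducible, its
  reducts have mass $1$ by~\eqref{eq:sound}. If $P=E[x\vec N]$, then
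  $\Sem{x\vec N}_\rho$ has mass $1$ by~\eqref{eq:sound}, so it lies in
  $\cn(I)$ by~\eqref{eq:trap}. Both answers $0$ and $1$ then have positive
  weight, so $E[\Num0]$ and $E[\Num1]$ have mass $1$. Thus mass $1$
  propagates along Boolean threads.

  By hypothesis $\Sem{P_0}_\rho\in\cn(I)$. If $\Sem{P_{i-1}}_\rho\in\cn(I)$,
  the query which leads to $P_i$ has mass $1$, and~\eqref{eq:trap} gives
  $\Sem{P_i}_\rho\in\cn(I)$. So $\Sem{P_r}_\rho\in\cn(I)$, a contradiction.
\end{proof}

\section{Applications}

\subsection{Integration and maximum}

A Kleene functional of order two has, at each argument, only countably
many points of attention.

\begin{lemma}\label{lem:local}
  Let $G$ be a Kleene functional of type $(\iota\To\iota)\To\iota$ and let
  $f\in\Ct{\iota\To\iota}$. There is a countable set $D\subseteq I$ with the
  following property. If $Z\subseteq I\setminus D$ is closed and
  $f_k\in\Ct{\iota\To\iota}$ converge to $f$ uniformly on the compact
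  subsets of $I\setminus Z$, then $G(f_k)\to G(f)$.
\end{lemma}
\begin{proof}
  We use induction on the derivation, in which the context never changes.
  In case (K1), $G$ is $f'\mapsto f'(G'(f'))$. We add the point $G'(f)$ to
  the set given for $G'$. Then $G'(f_k)\to G'(f)\notin Z$, and $f_k\to f$
  uniformly near this point, so $G(f_k)\to G(f)$. In case (K2), we take the
  union of the sets given for the premises and use the continuity of $h$.
\end{proof}

Let $\Mean(f)=3\int_If(p)\,dp$. Both $\Mean$ and $\max$ are computable
elements of $\Ct{(\iota\To\iota)\To\iota}$. So they are realized by programs
with $\Count$ and without oracles, by Theorem~\ref{th:continuous}.

\begin{theorem}\label{th:separation}
  Let $\Phi$ be $\Mean$ or $\max$. Let $M:(\iota\To\iota)\To\iota$ be a pure
  program such that $\Mass{\Sem M(z)}=1$ for every total pure program $z$.
  Then
  \[
    \sup\big\{\,|\Sem M(z)_0-\Phi(f)|\ \big|\
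    z\text{ is a total pure program and }z\Rz f\,\big\}\geq\tfrac16\,,
  \]
  which is the error of $\lambda z.\,\Coin(\frac12)$. Moreover, all the
  continuous functionals of a type $\sigma$ are realized by pure programs
  iff $\sigma$ has order at most one.
\end{theorem}
\begin{proof}
  Let $\pi:[0,1]\to I$ be the nearest point projection. By
  Lemma~\ref{lem:continuous} there is a pure program $R:\iota\To\iota$ which
  maps each total $u$ to $\cn(\pi(u_0))$. If a pure program $x$ realizes
  $f$, then $z=\lambda u.\,x(Ru)$ is a total pure program which also realizes
  $f$. So Proposition~\ref{prop:converse} applies to
  $\lambda x.\,R(M(\lambda u.\,x(Ru)))$, and this program realizes a Kleene
  functional $G$. We have $G(f)=\pi(\Sem M(z)_0)$ and $\Phi(f)\in I$, so it
  suffices to show that $\sup|G-\Phi|\geq\frac16$.

  Let $f$ be the constant $\frac13$, and let $D$ be given by
  Lemma~\ref{lem:local}. For $0<\epsilon<1$, choose a closed set
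  $Z\subseteq I\setminus D$ of measure at least $(1-\epsilon)/3$, and put
  \[
    f_k(p)=\tfrac13+\tfrac13\max\big(0,\,1-k\Dist(p,Z)\big)\,.
  \]
  Then $G(f_k)\to G(f)$, whereas $\Phi(f)=\frac13$ and
  $\Phi(f_k)\geq\frac23-\frac\epsilon3$. Hence
  $\sup|G-\Phi|\geq(1-\epsilon)/6$, and $\epsilon$ is arbitrary.

  The types of order at most one are covered by
  Theorem~\ref{th:continuous}. Otherwise some argument type of $\sigma$ is
  $\sigma_i=\tau_1\To\cdots\To\tau_l\To\iota$ with $l\geq1$. Write $\hat p$
  for the constant functional of value $p$ at any type, and $H$ for the
  program $\lambda\vec y.\,\Coin(\frac12)$ at any type. The functional
  \[
    \xi\mapsto\Mean\big(p\mapsto
    \xi_i(\hat p,\widehat{1/2},\dots,\widehat{1/2})\big)
  \]
  is computable. Suppose that a pure program $N$ realizes it. Apply $N$ to
  $\lambda\vec z.\,x\,(z_1\vec H)$ in position $i$ and to $H$ elsewhere, and
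  abstract $x$. This gives a pure realizer of $\Mean$, which is impossible.
\end{proof}

\begin{example}
  The linear map $x\mapsto3\int_Ix(\cn(p))\,dp$ is an element of
  $\Pc{(\iota\To\iota)\To\iota}$ with computable rational coefficients. It is
  total, and it is monotone for the pointwise preorder on functions which
  is the extensional preorder of~\cite{Ehr20}. By
  Theorem~\ref{th:separation}, no pure program agrees with it on total
  inputs. So $\Count$ cannot be removed from Theorem~\ref{th:total}, even
  for extensional elements.
\end{example}

\subsection{Approximating probabilities from above}

Given a program $M$, let $M_k$ be obtained by replacing every $\Fix(N)$ with
$N(\cdots(N\,\Omega)\cdots)$, where $N$ occurs $k$ times and $\Omega$ denotes
$0$. By continuity, $\Sem{M_k}$ increases to $\Sem M$. We regard the outcome
$0$ as success. The \emph{$k$th bounds} of $M$ at $\vec z$ are the two outer
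terms of
\[
  \Sem{M_k}(\vec z)_0\ \leq\ \Sem M(\vec z)_0\ \leq\
  1-\sum_{n>0}\Sem{M_k}(\vec z)_n\,.
\]
For pure first-order programs on total inputs these are the bounds
of~\cite{Ehr20}, where the upper one is obtained by writing the convergence
symbol $\mho$ in place of $\Omega$. Their difference decreases to
$1-\Mass{\Sem M(\vec z)}$.

\begin{corollary}
  Let $\phi:\Ct{\vec\sigma}\to I$. There is a pure program whose two bounds
  converge to $\phi(\vec\zeta)$ at all $\vec z\Rz\vec\zeta$ iff $\phi$ is a
  Kleene functional. There is such a program with $\Count$ iff $\phi$ is
  continuous.
\end{corollary}
\begin{proof}
  The bounds of $M$ converge in this way iff
  $\lambda\vec z.\,\If(M\vec z,\Num0,\Num1)$ realizes $\phi$. Apply
  Theorems~\ref{th:kleene} and~\ref{th:continuous}.
\end{proof}

At first order, unfolding is as powerful as any other method of
approximation, provided that the program may be rewritten.

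\begin{corollary}
  Let $M$ be a pure program of order one without oracles, and let $K$ be
  any set of total inputs. If $S(\vec z)=\Sem M(\vec z)_0$ is computable on
  $K$, there is a pure program without oracles whose two bounds converge to
  $S/2$ on $K$.
\end{corollary}
\begin{proof}
  In the variables $y(\vec z)=\vec z$, the function $S/2$ is a computable
  positive series. So is $1-S/2$ on $K$, by Lemma~\ref{lem:continuous}.
  Lemma~\ref{lem:series} gives a computable sampler $A$ whose value on $K$
  is $\cn(S/2)$, and $M_A$ is the required program.
\end{proof}

\section*{Related work and conclusion}

PCSs were introduced as a model of probabilistic PCF in~\cite{DE11}. The
proof of Lemma~\ref{lem:test} adapts the testing terms of~\cite{EPT18}, and
counting evaluations is used in~\cite{Ehr19} to interpret the derivatives of
the model. The closest work on total elements that we know of is
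Crubill\'e's description of those of $!X$, for a discrete $X$, as mixtures of
promotions~\cite{Cru26}. In finiteness spaces, Tasson proved a completeness
theorem for total first-order Boolean functions~\cite{Tas09}. Almost sure
termination of closed higher-order programs is undecidable even over finite
data~\cite{KDG20}. Our results describe what the terminating programs
compute, and do not decide which programs terminate.

Section~2 belongs to the theory of Bernoulli
factories~\cite{KO94,NP05,Hub16}. Paes Leme and Schneider characterize the
factories on finite-dimensional cubes~\cite{PS22}. The use of Bernstein
polynomials is standard there, and the race between two coins is taken
from~\cite{DHKN17}. We use that section as a tool. To our knowledge, factories
whose inputs are themselves factories had not been classified.

The continuous functionals over the reals are studied in~\cite{Nor02,BES02}.
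Integration and maximum are treated in Real PCF in~\cite{EE00} and on streams
of digits in~\cite{Sim98}. The conclusion of Theorem~\ref{th:wf} is the
probabilistic counterpart of the left-well-foundedness of sequential
procedures~\cite{LN15,Lon18}, and Lemma~\ref{lem:local} follows the idea of
Tait's argument on the fan functional. Total deterministic programs need not
be left-well-founded, and Normann's theorem relies on this freedom. What is
specific to our setting is that random arguments remove it.

Our schemes (K1) and (K2) are a real-valued analogue of Kleene's, and we do
not claim a formal equivalence with S1--S9. Theorems~\ref{th:total}
and~\ref{th:wf} concern arbitrary distributions on $\Nat$, whereas the
classifications of Theorems~\ref{th:continuous} and~\ref{th:kleene} use biases
bounded away from $0$ and $1$. Without such a bound, continuity is already
insufficient at first order~\cite{KO94}, and a corresponding classification of
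pure programs remains to be found. We have also made no attempt to bound the
running time of the programs we construct.

\end{document}
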